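\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Bundles trivialized by inseparable morphisms]{Vector bundles trivialized by inseparable morphisms onto curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective curve of genus $g\ge2$ over an algebraically closed field of characteristic $p>0$, and let $f:Y\to X$ be a proper surjective morphism from a normal variety. Biswas and dos Santos proved that the group scheme of the vector bundles trivialized by $f$ is finite when $f$ is separable. For a Petri curve, and so for a general curve, we prove that the converse holds exactly when $(p,g)$ is not one of $(2,2)$, $(2,3)$, $(2,4)$, $(3,2)$. We also settle the case of hyperelliptic curves, and show that on every curve the finiteness of this group scheme bounds the inseparability of $f$.
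\end{abstract}

\maketitle

\section{Introduction}

This paper is about the converse of the main theorem of \cite{BdS2}.

Let $X$ be a smooth projective variety over an algebraically closed field $k$, and let $f:Y\to X$ be a proper surjective morphism of varieties. The vector bundles $E$ on $X$ with $f^*E$ trivial form a Tannakian category $\cT_Y(X)$, and a point of $X$ gives it a group scheme $G(Y/X)$. Biswas and dos Santos \cite[Theorem 1]{BdS2} proved that $G(Y/X)$ is finite and \'etale if $f$ is separable. Tonini and Zhang \cite{TZ} extended this to normal algebraic stacks; see also \cite{AM}. In the inseparable case, the published results that we know of are examples. Bundles found by Pauly \cite{Pa} show that the fourth power of the Frobenius morphism has an infinite group scheme on certain special curves of genus two in characteristic two \cite[\S4.1]{BdS2}. St\"abler \cite{St} found such bundles in each positive characteristic, on particular non-ordinary curves.

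We show that this behaviour is the rule. From now on $k$ has characteristic $p>0$ and $X$ is a curve. Say that $X$ has \emph{property (S)} if, for every normal variety $Y$ and every proper surjective $f:Y\to X$,
\[
G(Y/X)\text{ is finite}\iff f\text{ is separable}.
\]
Write $R(\cdot)$ for function fields, and let $n(f)$ be the largest $n$ such that $R(X)^{1/p^n}\subset R(Y)$. For finite $f$, the number $p^{n(f)}$ is the inseparable degree. Recall that $X$ is a \emph{Petri curve} if the multiplication map
\[
H^0(M)\otimes H^0(\omega_X\otimes M^{-1})\longrightarrow H^0(\omega_X)
\]
is injective for every line bundle $M$. A general curve is a Petri curve, in any characteristic \cite{Gi}, \cite{JP}.

\begin{thm}\label{main}
Let $X$ be a smooth projective curve of genus $g\ge2$ over $k$.

\emph{(i)} If $X$ is a Petri curve, then it has property (S) if and only if
\[
(p,g)\notin\{(2,2),\ (2,3),\ (2,4),\ (3,2)\}.
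\]

\emph{(ii)} If $X$ is hyperelliptic, then it has property (S) if and only if
\[
(p,g)\notin\{(2,2),\ (3,2),\ (3,3)\}.
\]

\emph{(iii)} There is a constant $c(g)$, depending only on $g$, with the following property. For arbitrary $X$, if $f:Y\to X$ is proper and surjective, $Y$ is a normal variety and $G(Y/X)$ is finite, then $p^{n(f)-1}\le c(g)$.
\end{thm}

Parts (i) and (ii) cover all curves of genus two and three. Whenever we prove that $G(Y/X)$ is infinite, we find infinitely many stable bundles of one rank in $\cT_Y(X)$. In the exceptional cases of (i) and (ii), the group scheme of the Frobenius morphism has order $p^g$. We do not decide property (S) for curves which are neither Petri nor hyperelliptic; see Remark \ref{open}.

Section \ref{s:crit} reduces property (S) to the existence of one non-commutative connection on a trivial bundle, and Section \ref{s:def} transports connections from one curve to another. Parts (i) and (ii) are proved in Section \ref{s:petri}, and part (iii) in Section \ref{s:all}.

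\section{Preliminaries}

\subsection{Notation and terminology}
A curve is smooth, projective, connected and of genus $g\ge2$, unless it is called stable or elliptic. We write $\omega$ for the dualizing sheaf, $J$ for the Jacobian, $F$ for the absolute Frobenius morphism, and $\mathsf C$ for the Cartier operator on $H^0(\omega)$. The $a$-number of $X$ is $\dim\ker\mathsf C$.

Let $\cT_n$ be the category of bundles on $X$ trivialized by $F^n$, and $G_n$ its group scheme. This is $\cT_Y(X)$ for a Frobenius twist $Y$ of $X$. Its objects are semistable of degree zero. Its simple objects are the stable ones, because a subbundle of degree zero of a trivial bundle is trivial. We call $\cT_n$ \emph{large} if it contains infinitely many non-isomorphic stable bundles of bounded rank. This is the failure of a finiteness condition studied by Mehta and Subramanian \cite{MS}.

\begin{lem}\label{reduce}
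Let $f:Y\to X$ be proper and surjective, with $Y$ a normal variety. Then $f$ is separable if and only if $n(f)=0$. If $\cT_n$ is large for some $n\le n(f)$, then $G(Y/X)$ is not finite.
\end{lem}

\begin{proof}
The first assertion is MacLane's criterion, since $R(X)^{1/p}$ has degree $p$ over $R(X)$. As $Y$ is normal, $f$ factors through $F^n$, so $\cT_n\subset\cT_Y(X)$. Stable bundles give irreducible representations, and a finite group scheme has finitely many of these, as observed in \cite[\S4.1]{BdS2}.
\end{proof}

\subsection{Connections and their $p$-curvature}
A connection on a bundle $\cE$ over a family of stable curves means a relative connection $\nabla:\cE\to\cE\otimes\omega$. \'Etale locally, $\omega^{-1}$ is generated by a derivation $\partial$ with $\partial^p=\partial$; at a node one takes $x\partial_x-y\partial_y$. The $p$-curvature $\psi(\nabla)\in H^0(\mathcal End(\cE)\otimes\omega^p)$ is given locally by $\nabla_\partial^p-\nabla_\partial$. It is horizontal, where $\omega^p$ carries its canonical connection. We call $\nabla$ \emph{$p$-flat} if $\psi(\nabla)=0$. On a smooth curve, $F^*$ is an equivalence from vector bundles to $p$-flat connections (Cartier; see \cite[Theorem 5.1]{Ka}).

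If $\nabla=d+a\,dx$ in a local coordinate $x$, then Jacobson's formula gives
\begin{equation}\label{jac}
\psi(\nabla)=\bigl(a^p+a^{(p-1)}+\Lambda(a,a',\dots)\bigr)\,dx^p .
\end{equation}
Here $\Lambda$ is a universal linear combination of iterated commutators, of length at least two, in $a$ and its derivatives. One has $\Lambda=0$ for $p=2$ and $\Lambda=[a',a]$ for $p=3$. In rank one, $\psi(d+\eta)=(\eta-\mathsf C\eta)^p$.

\begin{lem}\label{scalar}
If a connection $\nabla$ on $X$ has scalar $p$-curvature, then $\nabla+\eta$ is $p$-flat for some $\eta\in H^0(\omega)$.
\end{lem}

\begin{proof}
Being scalar and horizontal, $\psi(\nabla)$ equals $\xi^p$ with $\xi\in H^0(\omega)$. Then $\psi(\nabla+\eta)=(\xi+\eta-\mathsf C\eta)^p$, and $1-\mathsf C$ is surjective because $k$ is algebraically closed.
\end{proof}

Let $L$ be a line bundle with a $p$-flat connection $\nabla_L$. The bundle $\mathrm{Sym}(L)/(L^p)=\bigoplus_{m=0}^{p-1}L^m$ inherits a connection, also written $\nabla_L$. On it, $L$ acts by multiplication and $L^{-1}$ acts by derivations.

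\begin{lem}\label{heis}
If $\alpha\in H^0(L\otimes\omega)$ and $\beta\in H^0(L^{-1}\otimes\omega)$ are locally exact, then the connection $\nabla_L+\alpha+\beta$ on $\bigoplus_{m=0}^{p-1}L^m$ has scalar $p$-curvature.
\end{lem}

\begin{proof}
Choose a horizontal local generator $t$ of $L$. The connection becomes $d+(u't+v'\partial_t)\,dx$ on $\cO[t]/(t^p)$, for local functions $u,v$. We have $[\partial_t,t]=1$, $t^p=\partial_t^p=0$ and $u^{(p)}=v^{(p)}=0$. So each term of \eqref{jac} is scalar.
\end{proof}

\section{Finiteness of the group scheme of the Frobenius morphism}\label{s:crit}

Fix a basis $\omega_1,\dots,\omega_g$ of $H^0(X,\omega)$.

\begin{dfn}
A \emph{system} of rank $r$ is a matrix of forms $A=\sum A_i\omega_i$, with $A_i\in M_r(k)$, such that $d+A$ is $p$-flat. It is \emph{commutative} if the $A_i$ commute, and \emph{irreducible} if they generate $M_r(k)$.
\end{dfn}

By Cartier's theorem, isomorphism classes in $\cT_1$ correspond to conjugacy classes of systems, and stable bundles correspond to irreducible systems.

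\begin{thm}\label{crit}
For any curve $X$ the following are equivalent:

\emph{(a)} $G_1$ is finite;

\emph{(b)} $\cT_1$ is not large;

\emph{(c)} every system on $X$ is commutative.

\noindent If they hold, then $G_1$ has order $p^g$. The curve has property (S) if and only if they fail.
\end{thm}

\begin{proof}
Clearly (a) implies (b). Assume (c), and write $(\mathsf C\omega_j)^p=\sum_ic_{ij}\omega_i^p$. By \eqref{jac}, commutative systems are the finite-dimensional modules over
\[
R=k[T_1,\dots,T_g]\big/\bigl(T_i^p-\textstyle\sum_jc_{ij}T_j\bigr)_{1\le i\le g}.
\]
This algebra has dimension $p^g$, so $G_1$ is finite of that order.

Now suppose that there is a system $A$ of rank $r$ with $z=[A_1,A_2]\ne0$. Let $P$ be the monic additive polynomial of least degree $p^m$ with $P(z)=0$. Then $m\ge1$ and $z,z^p,\dots,z^{p^{m-1}}$ are linearly independent. Given $\lambda\in k$, choose a linear form $\chi$ on $\mathfrak{gl}_r$ with
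\[
\chi(z^{p^j})=0\quad(j<m-1),\qquad \chi(z^{p^{m-1}})=\lambda .
\]
The reduced enveloping algebra attached to $\chi$ \cite[Chapter 5]{SF} is a representation $\rho$ of $\mathfrak{gl}_r$, of dimension $p^{r^2}$, such that $\rho(h)^p=\rho(h^p)+\chi(h)^p$ for all $h$. By \eqref{jac}, $d+\rho(A)$ has scalar $p$-curvature. So $A'=\rho(A)+\eta$ is a system for some $\eta$, by Lemma \ref{scalar}. It satisfies
\[
P([A'_1,A'_2])=P(\rho(z))=\lambda^p,
\]
and so does each of its irreducible subquotients. Different values of $\lambda$ therefore give different stable bundles of rank at most $p^{r^2}$. Thus (b) implies (c).

The last assertion follows from Lemma \ref{reduce} and \cite[Theorem 1]{BdS2}.
\end{proof}

\begin{cor}\label{special}
Suppose that a smooth family of curves over $k[[t]]$ carries a non-commutative system with coefficients in $M_r(k[[t]])$. Then its closed fibre $X$ has property (S).
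\end{cor}

\begin{proof}
Assume that every system on $X$ is commutative. Two independent locally exact forms would give a non-commutative system, by Lemmas \ref{scalar} and \ref{heis} with $L=\cO$. So the $a$-number is at most one. This number is the corank of $(c_{ij})$, hence the embedding dimension of each local factor of $R$. It follows that $R$ is generated by one element.

Let $\mathcal R\subset M_r(k[[t]])$ be the $k[[t]]$-algebra generated by the coefficients of the given system. The vanishing of $\psi$ is a set of polynomial relations among these coefficients. So left multiplication on $\mathcal R/t\mathcal R$ defines a system on $X$, and $\mathcal R/t\mathcal R$ is a quotient of $R$. By Nakayama's lemma $\mathcal R$ is generated by one element. It is then commutative, a contradiction.
\end{proof}

\section{Deformation and specialization of $p$-flat connections}\label{s:def}

For the rest of the paper, we put
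\[
r=2\ \text{ if $p$ is odd},\qquad r=3\ \text{ if }p=2 .
\]
In both cases an $r\times r$ matrix $\theta$ over a field with $\theta^p=0$ has trace zero and rank at most one.

The idea of studying $p$-flat connections through nodal curves goes back to Mochizuki \cite{Mo}; see also Osserman \cite{Os}. Our good points are modelled on very stable bundles \cite{La}, and Lemma \ref{bounded} on the properness of the Hitchin map for such bundles \cite{PP}.

\subsection{Three families of connections}
Let $S_g$ be the smooth locus of the universal curve over the Hilbert scheme of tricanonical stable curves of genus $g$. It is smooth and irreducible \cite{DM}, and it carries a family with a section in which every stable curve of genus $g$ occurs.

In each of the following situations we have a smooth irreducible base $S$, a family of stable curves over it, a bundle $\cE$ of rank $r$ with a connection $\nabla_0$, and a group $H$ of automorphisms of $(\cE,\nabla_0)$.

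\smallskip
(A) $S=S_g$, $\cE=\cO^r$, $\nabla_0=d$ and $H=\mathrm{GL}_r$.

\smallskip
(B) Over $S_g$, take the $(r-1)$-th fibre power of the semi-abelian scheme $\mathrm{Pic}^0$ \cite[9.4]{BLR}, with its universal line bundles $N_i$. Put $L_i=N_i^p$ for $i<r$ and $L_r=\cO$. Let $S$ be the open set where $H^0(L_i\otimes L_j^{-1})=0$ for $i\ne j$. Let $\cE=\bigoplus L_i$, with its canonical connection $\nabla_0$, and let $H$ be the diagonal torus. Note that every line bundle of multidegree zero is a $p$-th power.

\smallskip
(C) Here $p$ is odd, $S$ is the space of separable binary forms of degree $2g+2$, and the family is that of the corresponding hyperelliptic curves. Let $\cE=\cO^2$ and $\nabla_0=d$, and let $H$ be the diagonal torus. Lift the hyperelliptic involution to $\cE$ by $\mathrm{diag}(1,-1)$. In this situation \emph{all cohomology groups are replaced by their invariant parts}. Thus $H^0(\mathcal End(\cE)\otimes\omega)$ consists of the matrices of forms with zero diagonal.

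\smallskip
In each case $h^0(\mathcal End(\cE_s))=\dim H$ for all $s$. So the spaces $\mathbb V_s=H^0(\mathcal End(\cE_s)\otimes\omega)$ form a vector bundle $\mathbb V$ over $S$, on which $H$ acts linearly. Let $Z\subset\mathbb V$ be the closed subscheme of those $A$ for which $\nabla_0+A$ is $p$-flat.

\begin{dfn}
A point $s\in S(k)$ is \emph{good} if, for every $\theta\in\mathbb V_s$ with $\theta^p=0$, the closure of the $H$-orbit of $\theta$ contains $0$.

A point $A$ of $Z$ is \emph{nondegenerate} if it is irreducible, in case (A); if all its off-diagonal entries are non-zero, in case (B); and if its two off-diagonal entries are linearly independent, in case (C).
\end{dfn}

Nondegeneracy is an open, $H$-invariant condition. A nondegenerate connection has only scalar horizontal endomorphisms. Its orbit is closed and of the largest possible dimension, $\dim H-1$. Hence this orbit is a whole fibre of $\mathbb V_s\to\mathbb V_s/\!/H$.

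\subsection{Existence at all good points}

\begin{lem}\label{dim}
Every irreducible component of $Z$ through a nondegenerate point has dimension at least $\dim S+\dim H-1$.
\end{lem}

\begin{proof}
Let the point be a connection $\nabla$ on the stable curve $X$. Put $\mathcal M=\mathcal End(\cE|_X)$, and let $\mathcal H$ be the space of horizontal sections of $\mathcal M\otimes\omega^p$.

\emph{Claim A: near this point, $Z$ is defined in $\mathbb V$ by $\dim\mathcal H$ equations.}

Let $\mathfrak m$ be the maximal ideal of the local ring of $\mathbb V$, and $\mathfrak a$ the ideal of $Z$. The direct images of $\mathcal End(\cE)\otimes\omega^m$, for $m\ge2$, are locally free and commute with base change. The coordinates of the universal $p$-curvature generate $\mathfrak a$. Modulo $\mathfrak{ma}$, this $p$-curvature lies in $H^0(\mathcal M\otimes\omega^p)\otimes_k\mathfrak a/\mathfrak{ma}$. Since it is horizontal, it lies in $\mathcal H\otimes_k\mathfrak a/\mathfrak{ma}$. Hence $\dim\mathfrak a/\mathfrak{ma}\le\dim\mathcal H$, which proves Claim A.

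\emph{Claim B: $\dim\mathcal H=\operatorname{rank}\mathbb V-\dim H+1$.}

Let $\phi:X\to X'$ be the relative Frobenius morphism, and $\omega'$ the dualizing sheaf of $X'$. Define coherent sheaves on $X'$ by the exact sequence
\[
0\longrightarrow\mathcal F\longrightarrow\phi_*\mathcal M\overset{\nabla}{\longrightarrow}\phi_*(\mathcal M\otimes\omega)\longrightarrow\mathcal G\longrightarrow0 .
\]
The derivative of $\psi$ at $\nabla$ is a map $\phi_*(\mathcal M\otimes\omega)\to\phi_*\mathcal M\otimes\omega'$, given locally by $\nabla_\partial^{p-1}-1$. As $\nabla_\partial^p=\nabla_\partial$, the operator $1-\nabla_\partial^{p-1}$ is the projection onto the kernel of $\nabla_\partial$ along its image. Therefore $\mathcal G\cong\mathcal F\otimes\omega'$. In particular $\mathcal G$ is torsion-free and $H^0(\mathcal G)\cong\mathcal H$.

By duality for $\phi$ and the trace form of $\mathcal M$, the functor $\mathcal Hom(-,\omega')$ interchanges the two middle terms of the sequence. The transpose of $\nabla$ is $-\nabla$. Indeed, this can be checked on the smooth locus, where the trace $\phi_*\omega\to\omega'$ is the Cartier operator and kills exact forms. So $\mathcal F\cong\mathcal Hom(\mathcal G,\omega')$, and Serre duality gives $h^i(\mathcal F)=h^{1-i}(\mathcal G)$. Consequently
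\[
2\chi(\mathcal G)=\chi(\mathcal G)-\chi(\mathcal F)=\chi(\mathcal M\otimes\omega)-\chi(\mathcal M)=2(\operatorname{rank}\mathbb V-\dim H).
\]
Since $h^1(\mathcal G)=h^0(\mathcal F)=1$, Claim B follows. The lemma now follows from Krull's height theorem.
\end{proof}

\begin{lem}\label{bounded}
Consider a $k[[t]]$-point of $S$ whose closed point $s$ is good, and a $k((t))$-point $A$ of $Z$ above it. After a finite extension of $k((t))$, some $H$-conjugate of $A$ is a $k[[t]]$-point of $Z$.
\end{lem}

\begin{proof}
We use semistable reduction (\cite[Theorem 4.1]{Se}; see also \cite[Lemma 5.3]{Mu}): for a linear action of a reductive group on a projective space, a semistable $k((t))$-point has, after a finite extension, a conjugate with semistable specialization.

Trivialize $\mathbb V$ equivariantly over $k[[t]]$. The point $[A:1]$ of $\mathbb P(\mathbb V_s\oplus k)$ is semistable. So after extension and conjugation there is $m\ge0$ such that $(t^mA,t^m)$ is integral with semistable reduction. Suppose $m>0$. The reduction is then $(\theta,0)$, and the orbit closure of $\theta$ does not contain $0$. But $\psi(\nabla_0+A)$ is $A^p$ plus terms of lower degree in $A$ with integral coefficients. Multiplying by $t^{mp}$ and reducing gives $\theta^p=0$. This is impossible as $s$ is good. So $m=0$.
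\end{proof}

\begin{prp}\label{transport}
Suppose that in genus $g_0$ there is a nondegenerate point of $Z$ above a good point. Let $g\ge g_0$ in cases \emph{(A)} and \emph{(B)}, and $g=g_0$ in case \emph{(C)}. Then in genus $g$ the nondegenerate locus of $Z$ dominates $S$. Moreover, for every good $s\in S(k)$ there is a $k[[t]]$-point of $Z$ whose generic point is nondegenerate and whose closed point lies above $s$.
\end{prp}

\begin{proof}
Let $A_0$ be the given point, on the stable curve $X_0$. An invariant function on the fibre of $Z$ through $A_0$ takes finitely many values. Otherwise it would have a pole at some $k((t))$-point of this fibre, contrary to Lemma \ref{bounded}. So the fibre coincides near $A_0$ with the orbit of $A_0$, and has dimension $\dim H-1$ there.

If $g>g_0$, attach a chain of $g-g_0$ ordinary elliptic curves at a smooth point of $X_0$, and extend the bundle and the connection trivially over the chain. By the residue theorem, a connection on the extended bundle has no residues at the new nodes. It consists of a connection on $X_0$ and, on each elliptic curve, a connection $d+b\eta$, where $b\in M_r(k)$ and $\eta\ne0$ is a fixed form with $\mathsf C\eta=\eta$. The latter is $p$-flat when $b^p=b$, and $b=0$ is an isolated solution of this equation. So the fibre of $Z$ again has dimension $\dim H-1$ at our point, which is still nondegenerate.

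By Lemma \ref{dim}, a component of $Z$ through this point dominates $S$. Choose a $k[[t]]$-point of $S$ centred at $s$ whose generic point lies in the image of the nondegenerate locus. Lift it after a finite extension, and apply Lemma \ref{bounded}.
\end{proof}

\section{Petri curves and hyperelliptic curves}\label{s:petri}

Curves of genus two and smooth plane quartics are Petri curves. Hyperelliptic curves of genus at least three and trigonal curves of genus five are not.

\begin{lem}\label{petrigood}
In situation \emph{(A)}, Petri curves give good points.
\end{lem}

\begin{proof}
A non-zero $\theta$ with $\theta^p=0$ has generic rank one. So $\theta_{ij}=u_iv_j$, with $u_i\in H^0(M)$ and $v_j\in H^0(\omega\otimes M^{-1})$ for some line bundle $M$. The trace $\sum u_iv_i$ vanishes, hence $\sum u_i\otimes v_i=0$. Let $U\subset k^r$ be spanned by the values of $(u_i)$. Then $\theta$ kills $U\otimes\cO$ and takes values in $U\otimes\omega$. A one-parameter subgroup of $\mathrm{GL}_r$ therefore contracts $\theta$ to $0$.
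\end{proof}

We now construct an irreducible system above a good point in genus $g_0=2$ for $p\ge5$, in genus $g_0=3$ for $p=3$, and in genus $g_0=5$ for $p=2$. We also treat the exceptional cases.

\subsection{Characteristic at least five}\label{p5}
Let $X_0$ consist of two copies of $\mathbb P^1$, glued at the three roots of $x^3=1$. Put
\[
A=\frac{3\,dx}{x^3-1}\begin{pmatrix}0&1\\x&0\end{pmatrix},\qquad
\Psi=\frac1{x^3-1}\begin{pmatrix}x^3+2&-3x\\-3x^2&2x^3+1\end{pmatrix}.
\]
Direct calculation gives $d\Psi=A\Psi$ and $\det\Psi=2$. So $d-A$ is $p$-flat, and so is its conjugate $d+A$. Taking $A$ on one component and $-A$ on the other gives an irreducible system on $X_0$.

The curve $X_0$ gives a good point. Indeed, a section of $\omega$ is determined by its restriction to the first component, where $\omega$ is $\cO(1)$. There, a matrix $\theta$ of rank one has entries $u_iv_j$ with $(u_i)$ or $(v_j)$ constant. So $\sum u_iv_i=0$ implies $\sum u_i\otimes v_i=0$, and we conclude as in Lemma \ref{petrigood}.

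\subsection{Characteristic three}\label{p3}
Let $X$ be hyperelliptic of genus two or three, with equation $y^2=h(x)$. A system has the form $b\,dx/y$ with $b=A_0+A_1x+A_2x^2$, where $A_2=0$ in genus two. In \eqref{jac}, the terms $a^3$ and $a''$ are odd in $y$ and $[a',a]$ is even. Hence
\[
0=[b',b]=[A_1,A_0]+2[A_2,A_0]\,x+[A_2,A_1]\,x^2 ,
\]
and every system is commutative.

Next put $Q=x_1^2+x_2^2+x_3^2$ and $\Phi=Q^2+\mu(x_1^4+x_2^4+x_3^4)$. The quartic $X_0=\{\Phi=0\}$ is smooth for general $\mu$, since the Fermat quartic is smooth. Identify the coordinates with a basis of $H^0(\omega)$, written locally as $x_i\,dx$, and put $\mathbf x=(x_1,x_2,x_3)$. The cross product $\mathbf x\times\mathbf x'$ and the gradient of $\Phi$ are nowhere vanishing sections of $(\omega^3)^{\oplus3}$, and both define the tangent line. So they differ by a non-zero constant factor. After rescaling the basis we have
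\[
(\mathbf x\times\mathbf x')_i=\partial\Phi/\partial x_i=Qx_i+\mu x_i^3 .
\]
Choose $e_1,e_2,e_3\in\mathfrak{sl}_2$ with $e_i^2=-1$ and $e_1e_2=-e_2e_1=e_3$, and let $a=\sum x_ie_i$. Then $a^3=-Qa$ and $[a',a]=\sum(\mathbf x\times\mathbf x')_ie_i$. So the $p$-curvature of $d+a\,dx$ is $w\,dx^3$, where
\[
w=\mu\textstyle\sum x_i^3e_i+a'' .
\]
Thus $w'=0$, and horizontality gives $[a,w]=0$. Since $w$ is traceless, $w=\varphi a$ for a rational function $\varphi$. Now $\varphi'a+\varphi a'=0$, and $a,a'$ are independent, so $\varphi=0$. Therefore $a\,dx$ is an irreducible system on the Petri curve $X_0$.

\subsection{Characteristic two}\label{p2}
Let $\delta$ be the derivation of the polynomial ring $\mathrm{Sym}\,H^0(\omega)$ with $\delta\eta=(\mathsf C\eta)^2$ for $\eta\in H^0(\omega)$. It sends the variables to squares. Hence $\delta^2=0$, and $\delta$ commutes with the partial derivatives $\partial_j=\partial/\partial\omega_j$. It lifts the derivation $u\,dx^m\mapsto u'\,dx^{m+1}$ of the canonical ring, so it preserves the ideal $I$ of the canonical image of $X$. By \eqref{jac}, $A$ is a system exactly when $\delta A+A^2\equiv0\pmod I$.

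\begin{lem}\label{two}
Let $X$ be a Petri curve in characteristic two.

\emph{(1)} For $\tau\in H^0(\omega)$, the forms $s\in H^0(\omega)$ with $\delta s=\tau s$ on $X$ span a space of dimension at most one.

\emph{(2)} Every system of rank two is commutative.

\emph{(3)} No non-zero quadric $Q\in I$ divides $\delta Q$.
\end{lem}

\begin{proof}
There is no non-constant function $h$ and non-zero form $s$ such that $s,hs,h^2s$ are all regular. For if $M$ is the line bundle of the polar divisor of $h$, then $1\otimes hs-h\otimes s$ would violate the Petri condition.

(1) The ratio of two independent solutions $s_1,s_2$ has derivative zero, so $s_2=h^2s_1$. Then $hs_1$ is regular too, which is impossible.

(2) On $X$ we have $\delta A=A^2=\tau A+\det A$, with $\tau=\operatorname{tr}A$. So (1) applies to $\ell(A)$, for every linear form $\ell$ on $M_2(k)$ with $\ell(1)=0$. Hence $A$ is a scalar form plus the product of one form and a constant matrix.

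(3) Suppose $\delta Q=\ell Q$. Then $\delta(\partial_jQ)=(\partial_j\ell)Q+\ell\,\partial_jQ$, and the left side is a square. If $\ell\neq0$, this gives $Q=\ell\ell_1+\ell_2^2$ with $\ell_1,\ell_2$ linear. The function $h=\ell_2/\ell$ is non-constant because $Q\ne0$, and $\ell,h\ell,h^2\ell$ are regular, which is impossible. If $\ell=0$, the $\partial_jQ$ span a space of dimension at most one by (1). This dimension is the rank of an alternating form, so it is zero. Then $Q$ is a square, and cannot lie in $I$.
\end{proof}

Let $A$ be a system on a Petri curve of genus $g\le4$. We claim that $\delta A+A^2=0$ in the polynomial ring. For $g\le3$ the ideal $I$ contains no quadric. For $g=4$ its quadrics are the multiples of a single $Q$, so $\delta A+A^2=QN$ with $N$ a constant matrix. Applying $\delta$ gives $(\delta Q)N=Q[N,A]$, and $N=0$ by Lemma \ref{two}(3). This proves the claim. The coefficient of $\omega_i\omega_j$ in $\delta A+A^2$ is $[A_i,A_j]$ for $i\ne j$. So $A$ is commutative.

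Now let $X_0$ be a Petri curve of genus five. Its ideal $I$ is generated by a regular sequence of three quadrics \cite{SD}, which we write as a column $\mathbf Q$. There is a $3\times3$ matrix $A$ of linear forms with
\[
\delta\mathbf Q=A\mathbf Q .
\]
Applying $\delta$ gives $(\delta A+A^2)\mathbf Q=0$. The syzygies of a regular sequence have entries in the ideal it generates, so $A$ is a system. If $A$ were reducible, its transpose would preserve a line or a plane, and hence a line by Lemma \ref{two}(2). We would get a non-zero constant row $u$ with $uA=\ell u$. Then $\delta(u\mathbf Q)=\ell\,u\mathbf Q$, contrary to Lemma \ref{two}(3). So $A$ is irreducible.

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The four exceptional pairs are those with $g<g_0$. For these, every system is commutative by \S\ref{p3} and \S\ref{p2}, so property (S) fails by Theorem \ref{crit}. For $g\ge g_0$, apply Proposition \ref{transport} in situation (A) to the irreducible systems just constructed. The curve $X$ gives a good point by Lemma \ref{petrigood}, so it has property (S) by Corollary \ref{special}.
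\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Genus two is covered by (i), and $(p,g)=(3,3)$ by \S\ref{p3}. We prove property (S) in the remaining cases.

Let $p=2$ and $g\ge3$. Choose a function $x$ of degree two with a single pole $P$, and a form $s$ with divisor $(2g-2)P$. This divisor is even, so $\tau=\delta s/s$ is regular. From $\delta^2s=0$ we get $\delta\tau=\tau^2$. Both $s$ and $x^2s$ are regular solutions of $\delta u=\tau u$. If $\tau=0$ they are locally exact, and Lemmas \ref{scalar} and \ref{heis} give a non-commutative system. Otherwise choose a solution $u\notin k\tau$. Then $\left(\begin{smallmatrix}\tau&u\\0&0\end{smallmatrix}\right)$ is a non-commutative system.

Let $p$ be odd. In situation (C) every point is good, since a nilpotent $2\times2$ matrix with zero diagonal is triangular. By Proposition \ref{transport} and Corollary \ref{special}, it suffices to find one nondegenerate point in each genus concerned.

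For $p=3$ and $g\ge4$, choose $N\in\{2g+1,2g+2\}$ with $N\not\equiv2\pmod3$. Take the curve $y^2=x^N+x^5+c$, with $c$ general. The form $\eta=dx/y$ satisfies $\mathsf C\eta=x\eta$, and $x^3\eta$ is regular. By \eqref{jac}, $\left(\begin{smallmatrix}0&\eta\\x^3\eta&0\end{smallmatrix}\right)$ is a system.

For $p\ge5$, \S\ref{p5} and Proposition \ref{transport} give an irreducible system of rank two on a smooth curve $C$ of genus two. Subtracting half its trace, we may assume it traceless. Its two coefficients span a plane in $\mathfrak{sl}_2$ which is not a Borel subalgebra. So after conjugation the system has zero diagonal and independent off-diagonal entries. Place two branch points of $C\to\mathbb P^1$ at $0$ and $\infty$. Write $g=3d-1-m$ with $d\ge2$ and $0\le m\le2$. Choose a rational function $\varphi$ of degree $d$ whose zeros and poles are simple, except for $m$ double ones. It is separable, and after multiplication by a general constant it is unramified over the other four branch points. The normalized pull-back of $C$ by $\varphi$ has $6d-2m=2g+2$ branch points. The pulled-back system on this curve is nondegenerate.
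\end{proof}

\section{Arbitrary curves and higher powers of the Frobenius morphism}\label{s:all}

In this section $X$ is any curve of genus $g\ge2$. When the $p$-rank is small we use central extensions. When it is large, we replace the trivial bundle, which need not give a good point, by a sum of torsion line bundles which does.

\subsection{Curves of small $p$-rank}

\begin{prp}\label{small}
If the $p$-rank of $X$ is at most $g-2$, then $\cT_2$ is large.
\end{prp}

\begin{proof}
If the $a$-number is at least two, then $\cT_1$ is already large, by Lemmas \ref{scalar} and \ref{heis} and Theorem \ref{crit}. Otherwise the nilpotent part of the restricted Lie algebra $\mathrm{Lie}\,J=H^1(\cO)$ is one Jordan block of size at least two. Put $M=\alpha_{p^2}$. Its Cartier dual $M^D$ has height one, and its Lie algebra is a block of size two. So $M^D$ is both a subgroup and a quotient of the Frobenius kernel of $J$. Dualizing the quotient embeds $M$ in a Frobenius twist of $J$, and hence in $J$.

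For a finite commutative group scheme $N$, torsors under $N$ correspond to homomorphisms $N^D\to J$ \cite[III.4.16]{Mi}. Also, torsors under a group scheme of height at most two are trivialized by $F^2$, so they come from $G_2$ by \cite{No}. Our two embeddings therefore give quotient morphisms $u:G_2\to M$ and $v:G_2\to M^D$. Since $M$ has height two, $u$ does not factor through $v$. So $u(\ker v)$ contains $\alpha_p$.

For $c\in k$, let $H_c$ be the central extension of $M\times M^D$ by $\mu_p$ with cocycle $((x,y),(x',y'))\mapsto\langle cx,y'\rangle$. It has height two. The obstruction to lifting the torsor $(u,v)$ to $H_c$ lies in $H^2_{\mathrm{fppf}}(X,\mu_p)=\mathbb Z/p$ and is additive in $c$. So for infinitely many $c$ there is a lift $\rho_c:G_2\to H_c$ of $(u,v)$.

On $K=\ker(u,v)$ the lift is a character $\chi_c:K\to\mu_p$, and
\[
\chi_c([x,y])=\langle c\,u(x),v(y)\rangle\qquad(x\in\ker v,\ y\in G_2).
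\]
Hence the $\chi_c$ are pairwise distinct. The group scheme $H_c$ has a representation of dimension $p^4$ on which $\mu_p$ acts by its tautological character. On each irreducible $G_2$-subquotient of it, $K$ acts by $\chi_c$. These subquotients are thus different for different $c$.
\end{proof}

\subsection{Connections on sums of line bundles}
Let $W_2\subset J$ be the set of classes $\cO(D-D')$, where $D,D'$ are effective of the same degree and $D,D'\le\dv\eta$ for some non-zero $\eta\in H^0(\omega)$. It is closed, contains $\cO$, and has dimension at most $g-1$.

We define a closed set $W\subset J^{r-1}$ of tuples $(L_1,\dots,L_{r-1})$, always putting $L_r=\cO$. If $r=2$, then $W=W_2$. If $r=3$, then $W$ is the union of the following sets:
\begin{itemize}
\item the loci $L_i\otimes L_j^{-1}\in W_2$, for $i\ne j$;
\item the locus $L_1\otimes L_2\cong\cO$;
\item the set $W_3$ of pairs $(\cO(D_1-D_3),\cO(D_2-D_3))$, where $0\le D_i\le\dv\eta_i$ for non-zero forms $\eta_i$ with $\eta_1+\eta_2+\eta_3=0$.
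\end{itemize}
Here $\dim W_3\le2g-1$. The union is closed, because a limit of points of $W_3$ in which one $\eta_i$ vanishes lies in a locus of the first kind. In both cases $W\ne J^{r-1}$.

\begin{lem}\label{nondiag}
If $(L_i)\notin W$, then $\bigoplus_{i=1}^rL_i$ has a $p$-flat connection which is not diagonal.
\end{lem}

\begin{proof}
The $L_i$ are pairwise distinct, so they give a point in situation (B). This point is good. Indeed, write $\theta_{ij}=u_iv_j$ with $u_i\in H^0(L_i\otimes M)$ and $v_j\in H^0(L_j^{-1}\otimes M^{-1}\otimes\omega)$. The forms $\eta_i=u_iv_i$ sum to zero. If two or three of them were non-zero, the divisors of the corresponding $u_i$ would show that $(L_i)\in W$. So $u_iv_i=0$ for all $i$, and the torus contracts $\theta$ to $0$.

We next construct a nondegenerate point above a good point in genus two.

\emph{Claim: there is a $p$-flat connection $d+A$ on $\cO_{\mathbb P^1}^r$, with logarithmic poles at $0,1,\infty$, such that any two off-diagonal entries of $A$ are linearly independent and each residue $R_m$ satisfies $t_mR_mt_m^{-1}=R_m^{\mathsf T}$ for a diagonal matrix $t_m$.}

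For odd $p$, put $\varphi=x(x-1)$ and start from the matrix $\left(\begin{smallmatrix}d\varphi/\varphi&dx/\varphi\\0&0\end{smallmatrix}\right)$. It has the horizontal vectors $(1/\varphi,0)$ and $(-x/\varphi,1)$, and its first row is a basis of the logarithmic forms. After a general constant conjugation, its off-diagonal entries are independent and have non-zero residues at the three points. This gives the Claim.

For $p=2$, let $\pi_0,\pi_1,\pi_\infty$ be the spectral projectors of a general $P\in M_3(k)$, and let $R_m=1+\pi_m$. These matrices sum to zero. The connection with these residues is diagonalizable with residues in $\mathbb F_2$, hence $p$-flat. Each $\pi_m$ has rank one and no zero entry, so $t_m$ exists. The matrices $1,\pi_0,\pi_1$ and $1,P,P^2$ span the same space. So $A_{ij}=P_{ij}\eta+(P^2)_{ij}\eta'$ for $i\ne j$, where $\eta,\eta'$ is a basis of the logarithmic forms. The six ratios
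\[
(P^2)_{ij}/P_{ij}=P_{ii}+P_{jj}+P_{il}P_{lj}/P_{ij},\qquad\{i,j,l\}=\{1,2,3\},
\]
are distinct for general $P$. This proves the Claim.

Glue two copies of $\mathbb P^1$ at $0,1,\infty$, and glue their trivial bundles by the $t_m$, scaled to have last entry $1$. The connections $d+A$ and $d-A^{\mathsf T}$ define a $p$-flat connection on the resulting bundle $\bigoplus L_i'$. The $L'_i$ are pairwise distinct, since $L'_i\cong L'_j$ would make $A_{ij}$ and $A_{ji}$ proportional. So we have a nondegenerate point in situation (B), and $h^0(L'_i\otimes L_j'^{-1}\otimes\omega)=1$ for $i\neq j$.

To check goodness, let $\theta^p=0$ and restrict $\theta$ to the first component, which determines it. Each off-diagonal $\theta_{ij}$ is a multiple of $A_{ij}$. Also $\theta_{ij}=u_iv_j$ with $(u_i)$ or $(v_j)$ constant. If three diagonal entries were non-zero, two non-zero off-diagonal entries in one row or column would be proportional. If exactly two were non-zero, say $\theta_{ii}=-\theta_{jj}$, then $\theta_{ij}$ and $\theta_{ji}$ would be non-zero and proportional. Both are excluded, so the diagonal vanishes and the torus contracts $\theta$ to $0$.

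Proposition \ref{transport} now gives a $k[[t]]$-point of $Z$ above $(X,(L_i))$ with non-zero off-diagonal entries. Let $m\ge0$ be the least valuation of these entries in the first row. After conjugation by $\mathrm{diag}(t^{-m},1,\dots,1)$ the point is still integral, and its reduction is not diagonal.
\end{proof}

\begin{prp}\label{large}
If $(L_i)\notin W$ and each $L_i$ is killed by $p^{n-1}$, then $\cT_n$ is large.
\end{prp}

\begin{proof}
To a $p$-flat connection on a sum of pairwise distinct line bundles of degree zero, attach the directed graph of its non-zero off-diagonal entries. Subbundles of degree zero are partial sums. So the stable factors of the descended bundle correspond to the strongly connected components of this graph. The product of the entries along a cycle is an isomorphism invariant.

Take the connection of Lemma \ref{nondiag}. Either it has rank three and a strongly connected graph, or it has a non-diagonal subquotient of rank two. In the latter case, tensor this subquotient with a $p$-flat line bundle so that it lives on $L\oplus\cO$, with a non-zero entry $\alpha\in H^0(L\otimes\omega)$. Here $L\ne\cO$ is killed by $p^{n-1}$, so $\cO,L,\dots,L^{p-1}$ are distinct.

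\emph{Case 1: the connection is triangular of rank two.} Its diagonal gives a $p$-flat connection $\nabla_L$, say $(L,\nabla_L)=F^*N$, for which $\alpha$ is locally exact. Thus $H^0(N\otimes\mathcal B)\ne0$, where $\mathcal B\subset F_*\omega$ is the sheaf of locally exact forms. By Raynaud \cite[\S4.1]{Ra}, $\chi(\mathcal B)=0$ and $\mathcal B\cong\mathcal B^\vee\otimes\omega$. Hence $H^0(N^{-1}\otimes\mathcal B)$ contains an element $\beta\ne0$. For $\lambda\in k^*$, Lemmas \ref{heis} and \ref{scalar} give a $p$-flat connection $\nabla_L+\lambda\alpha+\beta+\eta_\lambda$ on $\bigoplus_{m<p}L^m$. The cycle through $\cO$ and $L$ has product $\lambda\alpha\beta$. So the stable factors corresponding to the component of $\cO$ are pairwise distinct. They lie in $\cT_n$.

\emph{Case 2: the graph is strongly connected.} Write the bundle as $L_1\oplus\dots\oplus L_{s-1}\oplus\cO$, with $s=2$ or $3$. Let
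\[
\mathcal V=\mathrm{Sym}(L_1\oplus\dots\oplus L_{s-1})/(L_1^p,\dots,L_{s-1}^p).
\]
Its summands are pairwise distinct; for $s=3$ they are $\cO,L_1,L_2,L_1\otimes L_2$, and we use the definition of $W$. For $\lambda\in k^*$, let $\mathfrak{gl}_s$ act on $k[t_1,\dots,t_{s-1}]/(t_i^p)$ by the usual twisted vector fields: for $i,j<s$ and $\epsilon=\sum t_i\partial_i$,
\[
\rho(e_{ij})=t_i\partial_j,\quad \rho(e_{is})=t_i(\lambda-\epsilon),\quad\rho(e_{sj})=\partial_j,\quad\rho(e_{ss})=\lambda-\epsilon .
\]
The $p$-semilinear map $h\mapsto\rho(h)^p-\rho(h^p)$ sends $e_{ss}$ to $\lambda^p-\lambda$ and the other matrix units to zero. So its values are scalar. The representation is equivariant for the torus which scales the $t_i$, and extends the derivative of that action. Applying $\rho$ to the local connection matrices therefore gives a connection on $\mathcal V$. Its $p$-curvature is scalar by \eqref{jac}, and Lemma \ref{scalar} makes it $p$-flat.

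The off-diagonal entries between the summands $L_1,\dots,L_{s-1},\cO$ of $\mathcal V$ are the original ones, except that those leaving $\cO$ are multiplied by $\lambda$. So the product along a fixed simple cycle through $\cO$ is $\lambda$ times a fixed non-zero section. We conclude as in Case 1.
\end{proof}

\subsection{Torsion points outside $W$}

\begin{lem}\label{noab}
If $B\subset J$ is an abelian subvariety with $B^{r-1}\subset W$, then $\dim B\le g-2$, provided that $X$ is not hyperelliptic of genus at least three when $r=3$.
\end{lem}

\begin{proof}
We have $B\ne J$. Suppose $\dim B=g-1$. Let $\pi:X\to J/B$ be the non-constant map given by an Abel--Jacobi embedding, extended additively to divisors. Call a subspace $U\subset H^0(\omega)$ \emph{rigid} if it has the following property. In any irreducible family of triples $(\eta,D,D')$, with $0\le D,D'\le\dv\eta$ and with $\eta$ filling a dense subset of $U$, if $\pi(D-D')$ is constant then $\cO(D-D')$ is constant.

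\emph{Claim A: $H^0(\omega)$ is rigid. If $g=2$ or $X$ is not hyperelliptic, all but finitely many hyperplanes are rigid.}

Suppose that the moving part of a general member of $U$ consists of distinct points $x_1,\dots,x_m$, with doubly transitive monodromy group. On the Galois cover $T$ where the $x_i$ are defined, the maps $\pi(x_i)$ are non-zero elements of the torsion-free group $\mathrm{Mor}(T,J/B)/\text{constants}$, and they sum to zero. The permutation representation $\mathbb Q^m$ is the sum of the trivial representation and an irreducible one. So every relation among the $\pi(x_i)$ has equal coefficients, and $U$ is rigid. This applies whenever $U$ maps $X$ birationally onto its image \cite{Rat}, and in particular to $H^0(\omega)$ if $X$ is not hyperelliptic.

If $X$ is hyperelliptic with involution $\iota$, a general canonical divisor is $\sum_{i=1}^{g-1}(x_i+\iota x_i)$ with independent $x_i$. Up to a constant class, $D-D'$ is equivalent to $\sum m_ix_i$. If $\pi(D-D')$ is constant, all $m_i$ vanish. So $H^0(\omega)$ is again rigid.

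For $g=2$, a hyperplane has a single divisor and is rigid. For non-hyperelliptic $X$, it corresponds to the projection of the canonical curve from a point $P$.

Let $g\ge4$, and suppose that the projection has degree $d\ge2$ onto a curve of degree $e$. Then $e\ge g-2$ and $de\in\{2g-3,2g-2\}$. Either $(g,d,e)=(4,3,2)$, and $P$ is the vertex of the unique quadric through $X$, or $(d,e)=(2,g-1)$. In the second case the image has genus at most one, so the projection is separable and has a non-trivial automorphism.

If $g=3$, the projection is a cover of $\mathbb P^1$ of degree three or four, separable because $X$ is not hyperelliptic. Its monodromy group is doubly transitive unless the cover has a non-trivial automorphism.

An automorphism $\tau\ne1$ of the projection determines $P$, as the common point of the chords through $x$ and $\tau x$. Since $\mathrm{Aut}\,X$ is finite, Claim A follows.

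\emph{Claim B: $B\not\subset W_2$.}

Otherwise some irreducible family of triples $(\eta,D,D')$, stable under scaling $\eta$, maps dominantly to $B$. It has dimension $g$, so it dominates $H^0(\omega)$. As $\pi(D-D')=0$, this contradicts Claim A.

This settles the case $r=2$. For $r=3$, it shows that $W_3\cap B^2$ is dense in $B^2$. So there is an irreducible family $T$ of tuples $(\eta_i,D_i)_{1\le i\le3}$, stable under simultaneous scaling of the $\eta_i$, which maps dominantly to $B^2$. It has dimension at least $2g-1$. Each map $(\eta_i,\eta_j)$, for $i\neq j$, has finite fibres on $T$. The three points $\pi(D_i)$ coincide, and define a map $e:T\to J/B$.

Suppose that $e$ is constant. By the dimension bound, at least two of the $\eta_i$ dominate $H^0(\omega)$. By Claim A, two of the classes $\cO(D_i)$ are constant. So $T$ does not dominate $B^2$.

Suppose that $e$ is not constant. Let $T'$ be a component of a general fibre, and let $U_i$ be the closure of $\eta_i(T')$. It is an irreducible cone. It has dimension at most $g-1$, because the pairs $(\eta_i,D_i)$ form an irreducible family of dimension at most $g$ on which $e$ is not constant. As $\dim T'\ge2g-2$, the family $T'$ dominates $U_1\times U_2$, and so $U_1+U_2\subset U_3$. Hence the three cones are one and the same hyperplane. A given hyperplane arises for only finitely many values of $e$, since the pairs $(\eta_1,D_1)$ above it have finitely many components. So our hyperplane is rigid, and the $\cO(D_i)$ are constant on $T'$. The image of $T$ in $B^2$ then has dimension at most one, a contradiction.
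\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $n=n(f)$ and $q=p^{n-1}$. We may assume $n\ge2$, by taking $c(g)\ge1$. By Lemma \ref{reduce}, $\cT_n$ is not large. By part (ii), $X$ is not hyperelliptic of genus at least three if $p=2$. Put $\Gamma=J[q](k)$. Proposition \ref{small} gives $|\Gamma|\ge q^{g-1}$, and Proposition \ref{large} gives $\Gamma^{r-1}\subset W$.

Let $j_i:J\to J^{r-1}$ be the inclusions of the factors, and set
\[
W'=\bigcap_{\gamma\in\Gamma^{r-1}}(W+\gamma),\qquad
B=\{b\in J:\ W'+j_i(b)\subset W'\text{ for all }i\}.
\]
Then $B$ is a closed subgroup containing $\Gamma$. Since $0\in W'$, we have $B^{r-1}\subset W$. By Lemma \ref{noab}, $d=\dim B\le g-2$.

Embed $J$ by $3\Theta$, where $\Theta$ is a theta divisor, and $J^{r-1}$ by the Segre embedding. The set $W$ is a fibre of a closed subset of a power of the universal Jacobian, over the Hilbert scheme of smooth tricanonical curves over $\mathbb Z$. So the sum of the degrees of its components is at most a constant $c_1(g)$. Every translate of $W$ is therefore cut out, as a set, by forms of degree at most $c_1(g)$. The set $B$ is an intersection of preimages of such translates under the $j_i$, so it too is cut out in $J$ by such forms. By B\'ezout's inequality, $\deg B\le c(g):=c_1(g)^g\,3^g\,g!$.

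Finally, $\Gamma$ is the set of points of the kernel of the iterated Verschiebung $V:J\to J_1$, where $J=J_1^{(q)}$. If $\Theta_1$ is a theta divisor of $J_1$, then $V^*\Theta_1$ is numerically equivalent to $q\Theta$. Choose $d$ members of $|3\Theta_1|$ through the origin which cut $V(B)$ in a finite set. Their preimages cut $B$ in a finite set containing $\Gamma$. Hence
\[
q^{g-1}\le|\Gamma|\le q^d\deg B\le c(g)\,q^{g-2},
\]
and $q\le c(g)$.
\end{proof}

\begin{rmk}
The normality of $Y$ cannot be dropped. Let $Y_1\to X$ be the $k$-linear Frobenius morphism, let $y\in Y_1$, and define a singular curve $Y$ over $X$ by $\cO_Y=\cO_X+\cO_{Y_1}(-2g\,y)$. Suppose that $E$ becomes trivial on $Y$. Near $y$, the corresponding system on $Y_1$ is $h^{-1}dh$, where $h$ is invertible with entries in $\cO_Y$. It vanishes to order at least $2g-1$ at $y$, so it is zero and $E$ is trivial. Thus $G(Y/X)$ is trivial, although $Y\to X$ is inseparable.
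\end{rmk}

\begin{rmk}\label{open}
We do not know whether every curve of genus at least two has property (S) when $p\ge5$. For $p>c(g)$, Theorem \ref{main}(iii) leaves only the morphisms with $n(f)=1$. By Theorem \ref{crit}, one non-commutative system on $X$ would suffice. Our method stops at Lemma \ref{bounded}, and the difficulty is real: for $(p,g)=(3,3)$, non-commutative systems exist on every smooth plane quartic, but on no hyperelliptic curve.
\end{rmk}

\end{document}
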